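\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}
\def\a{\alpha}\def\b{\beta}\def\z{\zeta}\def\o{\omega}\def\s{\sigma}
\def\vphi{\varphi}\def\ve{\varepsilon}\def\pd{\partial}\def\G{\Gamma}\def\D{\Delta}
\def\ot{\otimes}\def\ol#1{\overline{#1}}\def\wt#1{\widetilde{#1}}\def\wh#1{\widehat{#1}}
\def\dR{\mathrm{dR}}\def\BM{\mathrm{BM}}\def\MHS{\mathrm{MHS}}\def\Per{\mathrm{Per}}
\def\Ker{\operatorname{Ker}}\def\Coker{\operatorname{Coker}}\def\Ext{\operatorname{Ext}}
\def\sD{\mathscr{D}}\def\sM{\mathscr{M}}
\def\F#1#2#3{{}_3F_2\left(\genfrac{}{}{0pt}{}{#1}{#2};#3\right)}

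\begin{document}

\title{CM Periods, CM Regulators and Products of Fermat Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the period formula and the regulator formula of Asakura and Otsubo for the surfaces $y^p=x^a(1-x)^b(t^l-x)^{p-b}$. A change of variable splits their $2$-forms into two differentials on a Fermat curve. One of the two is always holomorphic, and the exact value of the $K_1$-regulator follows from an integration by parts.
\end{abstract}


\maketitle

\section{Introduction}

For a motive with complex multiplication (CM) by an abelian field, the Gross--Deligne conjecture \cite{gross} predicts the periods from the Hodge type, as products of gamma values. No comparable rule is known for regulators. Asakura and Otsubo \cite{a-o} found a class of surfaces for which both invariants can be computed.

Let $p$, $l$ be distinct primes, let $0<a,b<p$, and let $X$ be a smooth projective model of
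\begin{equation}\label{surface}
y^p=x^a(1-x)^b(t^l-x)^{p-b},
\end{equation}
fibered over the $t$-line. The action of $\mu_{lp}$ on $H^2(X)$, taken modulo the components of the bad fibers, cuts out a de Rham--Hodge structure $H$ with multiplication by $K=\Q(\mu_{lp})$ (see Sect.~2.2). For $1\le n\le p-1$ and an integer $m$ prime to $l$, let $\chi_{m,n}\colon K\hookrightarrow\C$ be the embedding $\z_l\mapsto\z_l^m$, $\z_p\mapsto\z_p^n$, and put
\begin{equation}\label{parameters}
\a=\left\{\frac{na}{p}\right\},\quad \b=\left\{\frac{nb}{p}\right\},\quad \mu=\frac ml,\quad q=\b-\a+\mu.
\end{equation}
The first result that we reprove is \cite[Theorems 4.12 and 5.4]{a-o}.

\begin{thm}[Period formula, see Theorem \ref{period}]
We have $\dim_KH_B=1$ and, with $K'=\Q(\mu_{2lp})$,
$$\Per(H^{\chi_{m,n}})\sim_{K'^\times}B(\b,\mu)B(1-\b,q).$$
The Gross--Deligne conjecture is true for $H$.
\end{thm}

The main theorem of \cite{a-o} is Theorem 6.5 there. It concerns the Beilinson regulator $r_\sD$ on the elements of $H^3_\sM(X,\Q(2))$ supported on $Z_1$, the union of the fibers over $\mu_l$. The $H$-part of $r_\sD(z)$ is a functional on $F^1H_\dR$ modulo periods. It is obtained by applying a connecting homomorphism $\rho$ to the class of $z$ in $H_1(Z_1,\Q)$ (see Sect.~5.1). The forms $\o_{m,n}$ and the thimble $\D_0$ below are defined in Sect.~2.1.

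\begin{thm}[Regulator formula, see Proposition \ref{basis} and Theorem \ref{regulator}]\label{intro 2}
The forms $\o_{m,n}$ with $m\ne0$ and
$$\min\{0,\a-\b\}<\mu<\max\{\a,1-\b\}$$
are a basis of $F^1H_\dR$. The $K$-part of $H_1(Z_1,\Q)$ is generated by $\pd\D_0$, and for $\xi\in K$ the class $\rho(\xi_*\pd\D_0)$ is represented by the functional
$$\o_{m,n}\longmapsto\chi_{m,n}(\xi)\,\frac{B(1-\a,\b)}{lq}\cdot\F{1-\a,\b,q}{1-\a+\b,q+1}{1}.$$
\end{thm}

The non-vanishing theorem of \cite{a-o} is a consequence (Corollary \ref{nonvanishing}).

The original proof computes the Gauss--Manin connection from contiguous relations, determines its canonical extension, and constructs four families of \v Cech cocycles. It then applies a general theorem of Asakura on rational $2$-forms on fibered surfaces. The closest work to ours is Terasoma's argument in \cite[Sect.~4]{a-o-t}, continued in \cite{terasoma}, which realizes the same ${}_3F_2$-value as a relative period of a Fermat surface. That argument is short, but it determines the extension class only up to an additive algebraic constant, because it does not identify the lifting of the form to $F^1$ of the relative cohomology. Undetermined constants also occur in the generalization \cite{a-o-2}. Theorem \ref{intro 2} requires this lifting. As for periods, the Gross--Deligne conjecture for $H$ also follows from a general theorem of Fres\'an \cite{fresan}, as explained in \cite{a-o}.

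Our proof starts from the substitution $t^l=x/v$, which gives
$$l\,\o_{m,n}=x^{q-1}(1-x)^{-\b}dx\wedge v^{-\b-\mu}(1-v)^{\b-1}dv.$$
The two factors are differentials on the Fermat curve $C$ of degree $lp$, so the rank, the Hodge type and the periods of $H$ are read off from the K\"unneth formula. The fibers over $\mu_l$ become translates of the diagonal of $C\times C$, and $\D_0$ becomes the triangle $0<x<v<1$. The main observation is that the inequalities in Theorem \ref{intro 2} say exactly that one of the two factors is holomorphic. We remove the poles of the other by subtracting an exact form, and this gives the lifting to $F^1$ explicitly. We use only the formalism of mixed Hodge structures and the beta integral. No differential equation and no description of the bad fibers of $X$ is needed.

Several ingredients are borrowed. The relation with Fermat varieties is Terasoma's, and our substitution is a variant of the Shioda--Katsura map \cite{s-k} from a product of Fermat curves to a Fermat surface. Otsubo \cite{otsubo} expressed iterated integrals of length two on $C$ by ${}_3F_2$-values. Such integrals were related to $K_1$ of Jacobians by Colombo \cite{colombo}; see Sarkar \cite{sarkar} for Fermat Jacobians. Correcting a meromorphic form by local primitives is a classical device, used for instance in \cite{c-m} and \cite{hain}.

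In Sect.~2, we define the objects and recall the cohomology of $C$. In Sect.~3, we compare $X$ with $C\times C$. Periods are treated in Sect.~4 and regulators in Sect.~5.

\subsection*{Notations}
We put $N=lp$ and $\z_k=e^{2\pi i/k}$, and write $\{r\}=r-\lfloor r\rfloor$. The letters $\a,\b,\mu,q$ always have the meaning \eqref{parameters}; note that $0<\a,\b<1$ and that $\mu$ may be negative. With $(r)_k=\G(r+k)/\G(r)$, we set
$$B(r,s)=\frac{\G(r)\G(s)}{\G(r+s)},\qquad
\F{r_1,r_2,r_3}{s_1,s_2}{1}=\sum_{k\ge0}\frac{(r_1)_k(r_2)_k(r_3)_k}{(s_1)_k(s_2)_k\,k!}.$$
Homology and cohomology groups carry their rational mixed Hodge structures, and $H^\BM_\bullet$ is Borel--Moore homology. Eigenspaces and Hodge filtrations are taken after extending scalars.

\section{Preliminaries}

\subsection{The setting}
Let $f\colon X\to\P^1$ be a fibration of a smooth projective surface over $\ol\Q$ which, away from $\{0,\infty\}\cup\mu_l$, is the family of smooth projective models of the curves \eqref{surface}. As in \cite{a-o}, we require that
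$$\s(x,y,t)=(x,\z_p^{-1}y,t),\qquad\tau(x,y,t)=(x,y,\z_lt)$$
extend to automorphisms of $X$. They generate a cyclic group $G$ of order $N$. Put
$$Z=f^{-1}(\{0,\infty\}\cup\mu_l),\qquad Z_1=f^{-1}(\mu_l).$$
Let $V$ be the smooth affine surface defined by \eqref{surface} and $yt\ne0$, and put
$$D=\{t^l=1\}\subset V,\qquad U=V\setminus D.$$
Then $U$ is the complement in $X\setminus Z$ of the four sections $x=0,1,t^l,\infty$. These are fixed pointwise by $\s$, since $a$, $b$, $p-b$ and $a+p$ are prime to $p$.

The forms of \cite[Sect.~2.5]{a-o} are the following regular $2$-forms on $V$:
\begin{align*}
\o_{m,n}&=t^m\frac{dt}{t}\wedge
\frac{x^{\lfloor na/p\rfloor}(1-x)^{\lfloor nb/p\rfloor}(t^l-x)^{\lfloor n(p-b)/p\rfloor}}{y^n}\,dx\\
&=t^m\frac{dt}{t}\wedge x^{-\a}(1-x)^{-\b}(t^l-x)^{\b-1}dx.
\end{align*}
They satisfy $\s^*\o_{m,n}=\z_p^n\o_{m,n}$ and $\tau^*\o_{m,n}=\z_l^m\o_{m,n}$. The thimble is
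$$\D_0=\{(x,y,t)\in U(\R)\mid 0<t<1,\ 0<x<t^l,\ y>0\},$$
oriented by $dt\wedge dx$. It is closed in $U$, so it has a class in $H_2^\BM(U)$.

\subsection{CM de Rham--Hodge structures}
Make $K$ a $\Q[G]$-algebra by $\s\mapsto\z_p$, $\tau\mapsto\z_l$, and write $M_K=M\ot_{\Q[G]}K$. This is the direct summand of $M$ on which neither $\s$ nor $\tau$ has the eigenvalue $1$. The functor $M\mapsto M_K$ is exact, commutes with duals, and kills $M$ if $\s$ acts trivially. Hence the four sections may be ignored:
\begin{equation}\label{sections}
\begin{gathered}
H^i(X\setminus Z)_K=H^i(U)_K,\\
H^i(X,Z)_K=H^i_c(U)_K,\qquad H_i(X,Z)_K=H_i^\BM(U)_K.
\end{gathered}
\end{equation}
In particular, $\D_0$ gives a class in $H_2(X,Z)_K$, with boundary $\pd\D_0\in H_1(Z)_K$.

The object of study is
$$H=\Coker\bigl(H^2_Z(X)\to H^2(X)\bigr)_K\subset H^2(U)_K,$$
with its Betti realization $H_B$ and its filtered de Rham realization $H_\dR$. A $2$-form on $U$ is said to belong to $H_\dR$ if its class does. We shall see that $\dim_KH_B=1$ and that $\o_{m,n}$, which is defined over $\Q$, spans the $\chi_{m,n}$-eigenspace of $H_\dR$. The period $\Per(H^{\chi_{m,n}})\in\C^\times/K^\times$ is then the value on $\o_{m,n}$ of any non-zero element of the dual space $H_B^\vee$.

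\subsection{Cohomology of the Fermat curve}
Let $C$ be the smooth projective curve with affine equation $w_0^N+w_1^N=1$, on which $\mu_N^2$ acts. Put $x=w_0^N$, and write $x^r=w_0^{Nr}$, $(1-x)^s=w_1^{Ns}$ for $r,s\in\frac1N\Z$. We call the points over $x=0,1,\infty$ \emph{cusps}, and denote their complement by $C^\circ$. The eigenform
$$\phi_{r,s}=x^{r-1}(1-x)^{s-1}dx$$
has order $Ne-1$ at a cusp over $0,1,\infty$, where $e=r,\ s,\ 1-r-s$ respectively. We call these three numbers its \emph{exponents}. The form is holomorphic if and only if all three are positive. The following lemma is classical (cf.\ Rohrlich's appendix to \cite{gross}).

\begin{lem}\label{fermat}
Suppose that no exponent of $\phi_{r,s}$ is an integer.
\begin{enumerate}
\item[(i)] There is a cycle $\kappa$ on $C^\circ$, independent of $r$ and $s$, such that
$$\int_\kappa\phi_{r,s}=(1-e^{2\pi ir})(1-e^{2\pi is})B(r,s)\ne0.$$
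\item[(ii)] The maps $H^i_c(C^\circ)\to H^i(C)\to H^i(C^\circ)$ are bijective on the eigenspaces for the character of $\phi_{r,s}$. These eigenspaces vanish for $i\ne1$, and are spanned by $\phi_{r,s}$ for $i=1$.
\item[(iii)] This line has Hodge type $(1,0)$ if $\{r\}+\{s\}<1$, and $(0,1)$ otherwise. Equivalently, its type is $(d,1-d)$, where
$$d=d(r,s):=\{-r\}+\{-s\}-\{-r-s\}.$$
The number $d$ is a symmetric function of the three exponents.
\end{enumerate}
\end{lem}

\begin{proof}
The Pochhammer contour is a commutator, so it lifts to a loop $\kappa$ on $C^\circ$, and (i) is Pochhammer's formula. The character is non-trivial on the stabilizer of each cusp, so it does not occur in the cohomology of the set of cusps. Nor does it occur in $H^0(C)$ or $H^2(C)$. Its eigenspace in $H^\bullet(C^\circ)$ is the cohomology of a rank one local system on $\P^1\setminus\{0,1,\infty\}$, and has Euler characteristic $-1$. With (i), this proves (ii). If $\{r\}+\{s\}<1$, the line contains the holomorphic form $\phi_{\{r\},\{s\}}$. Otherwise its complex conjugate contains the holomorphic form $\phi_{\{-r\},\{-s\}}$. Finally, $d+1$ is the sum of $\{-e\}$ over the three exponents $e$.
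\end{proof}

\section{Product of Fermat Curves}

\subsection{Separation of variables}
On $C\times C$, let $x$ and $v$ denote the function $x$ on the first and the second factor. Define $\pi\colon C^\circ\times C^\circ\to V$ by
$$t=\left(\frac xv\right)^{1/l},\qquad y=x^{a/p}(1-x)^{b/p}\left(\frac{x(1-v)}{v}\right)^{(p-b)/p}.$$
It is equivariant for a surjection $\mu_N^4\to G$, whose kernel we denote by $A$. Through the functions $x$ and $v=x/t^l$, the source and the target are \'etale Galois coverings of $(\P^1\setminus\{0,1,\infty\})^2$ with groups $\mu_N^4$ and $G$. Hence $V=(C^\circ\times C^\circ)/A$.

From $t^l-x=x(1-v)/v$ and $l\,\frac{dt}{t}\wedge dx=dx\wedge\frac{dv}{v}$, we get
\begin{equation}\label{split}
l\,\pi^*\o_{m,n}=\vphi(x)\wedge\psi(v),\qquad\vphi:=\phi_{q,1-\b},\quad\psi:=\phi_{1-\b-\mu,\b}.
\end{equation}
The exponents are as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
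&0&1&\infty\\ \hline
\vphi&\b-\a+\mu&1-\b&\a-\mu\\
\psi&1-\b-\mu&\b&\mu\\ \hline
\text{sum}&1-\a&1&\a
\end{array}
\end{equation}
No exponent of $\vphi$ or $\psi$ is an integer, since $0<\b<1$ and $\mu\notin\frac1p\Z$. Note also that the three sums are positive.

\begin{ppn}\label{kunneth}
We have $H^i(V)_K=0$ for $i\ne2$. The map $H^2_c(V)_K\to H^2(V)_K$ is an isomorphism of pure Hodge structures of weight $2$ and dimension one over $K$. The $\chi_{m,n}$-eigenspace is spanned by $\o_{m,n}$, and is the tensor product of the lines in $H^1(C)$ spanned by $\vphi$ and $\psi$.
\end{ppn}

\begin{proof}
The map $\pi^*$ identifies the $\chi_{m,n}$-eigenspace of $H^i(V)$ with the eigenspace of $H^i(C^\circ\times C^\circ)$ for the pulled-back character of $\mu_N^4$, and likewise with compact supports. By \eqref{split}, this is the character of $\vphi(x)\wedge\psi(v)$. Apply the K\"unneth formula and Lemma \ref{fermat} (ii).
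\end{proof}

\subsection{Localization sequences}

\begin{ppn}\label{compare}\
\begin{enumerate}
\item[(i)] Restriction to $U$ identifies $H^2(V)_K$ with $H$. In particular, $\dim_KH_B=1$.
\item[(ii)] We have $H_1(Z_1)_K=H_1(Z)_K$. This group is of type $(0,0)$, and $\pd\D_0$ is a basis of it over $K$.
\end{enumerate}
\end{ppn}

\begin{proof}
On $D$, the equation is $y^p=x^a(1-x)^p$. The parametrization $x=\lambda^p$, $y=\lambda^a(1-\lambda^p)$ identifies $D$ with the complement in $\mu_l\times\P^1$ of the points with $\lambda\in\{0,\infty\}\cup\mu_p$. Now $\s$ acts trivially on the homology of $\mu_l\times\P^1$ and fixes the punctures $\lambda=0,\infty$, while $G$ permutes the other $N$ punctures simply transitively. Therefore $H_i^\BM(D)_K=0$ for $i\ne1$, and taking the boundary gives $H_1^\BM(D)_K\simeq K$. This group is of type $(0,0)$. It is generated by the interval $\{t=1,\ 0<\lambda<1\}$, which is the boundary of $\D_0$ in $V$.

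By Proposition \ref{kunneth}, the localization sequence for $D\subset V$ gives $H^1(U)_K=0$ and the exact sequence
\begin{equation}\label{loc V}
0\to H^2(V)_K\to H^2(U)_K\to H_1^\BM(D)_K(-2)\to0.
\end{equation}
As $H^1(X)$ injects into $H^1(U)$, we have $H^1(X)_K=0$, and dually $H^3(X)_K=0$. By \eqref{sections}, the localization sequence for $Z\subset X$ then gives
\begin{equation}\label{loc X}
0\to H\to H^2(U)_K\to H_1(Z)_K(-2)\to0.
\end{equation}
In both sequences the left term has weight $2$ and the right term has weights $\ge3$. So both left terms equal $W_2H^2(U)_K$, and the two sequences are isomorphic. Under Poincar\'e duality $H^2(U)(2)=H_2^\BM(U)$, the surjections are the boundary maps. This proves (i), and shows that $H_1(Z)_K$ is of type $(0,0)$ with basis $\pd\D_0$.

It remains to see that the direct summand $H_1(Z_1)_K$ of $H_1(Z)_K$ is not zero. Put $X'=X\setminus f^{-1}(\{0,\infty\})$. The birational map from $V$ to $X$ is a morphism into $X'$ outside a finite set, and removing a finite set does not change $H^2(V)$. Hence $H^2(X')_K\to H^2(U)_K$ factors through $H^2(V)_K$, and is not surjective by \eqref{loc V}. Its cokernel injects into $H^3_{Z_1}(X')_K=H_1(Z_1)_K(-2)$.
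\end{proof}

\section{Periods}

\subsection{Basis of $F^1H_\dR$}
For $n=1,\dots,p-1$, put
$$I_n=\bigl\{m\in\Z\setminus\{0\}\bigm|\min\{0,\a-\b\}<m/l<\max\{\a,1-\b\}\bigr\}.$$
This is the set $I_n^1$ of \cite[Proposition 5.2]{a-o}.

\begin{ppn}\label{basis}
If $m\in I_n$, then $\vphi$ or $\psi$ is holomorphic. The forms $\o_{m,n}$ with $1\le n\le p-1$ and $m\in I_n$ are a basis of $F^1H_\dR$.
\end{ppn}

\begin{proof}
By \eqref{table}, $\vphi$ is holomorphic exactly when $\a-\b<\mu<\a$, and $\psi$ exactly when $0<\mu<1-\b$. These two intervals overlap, and their union $J$ is the interval in the definition of $I_n$. By Propositions \ref{kunneth} and \ref{compare}, the $\chi_{m,n}$-eigenspace of $H_\dR$ lies in $F^1$ if and only if the class of $\vphi$ or of $\psi$ has type $(1,0)$. By Lemma \ref{fermat} (iii), this means $\mu\in J+\Z$. The length of $J$ is one of $\a$, $\b$, $1-\a$, $1-\b$, hence less than $1$. So each such eigenspace contains exactly one of the listed forms.
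\end{proof}

\subsection{Period formula}
Put
$$P_{m,n}=\frac1l\,B(q,1-\b)B(1-\b-\mu,\b).$$
By \eqref{split} and Lemma \ref{fermat} (i), the integral of $\o_{m,n}$ over $\pi_*(\kappa\times\kappa)$ is $\chi_{m,n}(\xi_0)P_{m,n}$, where
$$\xi_0=(1-\z_p^{b-a}\z_l)(1-\z_p^{-b})(1-\z_p^{-b}\z_l^{-1})(1-\z_p^b)\in K^\times.$$
Since $H_B^\vee=H_2(V)_K$ is one-dimensional over $K$, it consists of the functionals
\begin{equation}\label{lattice}
\o_{m,n}\longmapsto\chi_{m,n}(\xi)P_{m,n}\qquad(\xi\in K).
\end{equation}

For $u\in(\Z/N\Z)^\times$, let $H^{(u)}$ be the eigen-component for $\z_N\mapsto\z_N^u$, and let $(\nu(u),2-\nu(u))$ be its Hodge type. Writing $[i]$ for the characteristic function of $i\in\Z/N\Z$, put
$$\ve=[lb]+[p]-[lb+p]+[l(p-b)]+[l(b-a)+p]-[l(p-a)+p].$$
The two formulas below together are the Gross--Deligne conjecture for $H$.

\begin{thm}\label{period}
Let $m\equiv u\pmod l$ and $n\equiv u\pmod p$. Then
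\begin{gather*}
\nu(u)=\sum_{i\in\Z/N\Z}\ve(i)\left\{-\frac{ui}{N}\right\},\\
\Per(H^{(u)})\sim_{K'^\times}B(\b,\mu)B(1-\b,q)\sim_{\Q^\times}\prod_{\ve(i)\ne0}\G\left(\left\{\frac{ui}{N}\right\}\right)^{\ve(i)}.
\end{gather*}
\end{thm}

\begin{proof}
As $i$ runs through the six terms of $\ve$, the number $ui/N$ runs modulo $\Z$ through
$$\b,\quad\mu,\quad\b+\mu,\quad1-\b,\quad q,\quad1-\b+q.$$
So the sum is $d(\b,\mu)+d(1-\b,q)$, which is $\nu(u)$ by \eqref{table}, Lemma \ref{fermat} (iii) and Proposition \ref{kunneth}. For the same reason, the gamma product is a non-zero rational multiple of $B(\b,\mu)B(1-\b,q)$. The period is $P_{m,n}$ by \eqref{lattice}, and the reflection formula gives
$$B(1-\b-\mu,\b)=\frac{\sin\pi\mu}{\sin\pi(\b+\mu)}\,B(\b,\mu).$$
The quotient of sines belongs to $K'^\times$.
\end{proof}

\section{Regulators}

\subsection{Formulation}
Dualizing the isomorphic sequences \eqref{loc V} and \eqref{loc X}, we see that $\Ker(H^2(X)\to H^2(Z))_K$ and $H^2_c(V)_K$ are the same quotient of $H^2_c(U)_K$. By Proposition \ref{kunneth}, this quotient maps isomorphically onto $H$. We thus have two mutually dual exact sequences
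\begin{gather}
0\to H^1(Z_1)_K\to H^2_c(U)_K\to H\to0,\label{ext}\\
0\to H^\vee\to H_2(X,Z)_K\overset{\pd}{\to}H_1(Z_1)_K\to0,\label{ext dual}
\end{gather}
where the surjection in \eqref{ext} forgets supports. Since $H^1(Z_1)_K$ is of type $(0,0)$, each $\o\in F^1H_\C$ has a unique lifting $\wh\o\in F^1H^2_c(U)_K$. In Carlson's description of extensions \cite{carlson}, the connecting homomorphism of \eqref{ext dual} is
\begin{equation}\label{rho}
\begin{gathered}
\rho\colon H_1(Z_1,\Q)_K\to\Ext^1_\MHS(\Q,H^\vee)=(F^1H_\C)^*/H_B^\vee,\\
\rho(\pd\G)=\bigl[\o\mapsto\langle\G,\wh\o\rangle\bigr].
\end{gathered}
\end{equation}
This is the map $\rho$ of \cite[Sect.~6.2]{a-o}.

The link with $K$-theory is the general compatibility of regulators with localization \cite[Theorem 11.2]{a-s}: if $z\in H^3_{\sM,Z_1}(X,\Q(2))$ has class $\gamma$ in $H_1(Z_1,\Q)_K$, then the image of
$$r_\sD(z)\in H^3_\sD(X_\C,\Q(2))=\Ext^1_\MHS(\Q,H_2(X))$$
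in $\Ext^1_\MHS(\Q,H^\vee)$ is $\pm\rho(\gamma)$. As in \cite{a-o}, this serves only to pass from $\rho$ to $r_\sD$.

We recall how to write down classes in $F^1$ of relative cohomology. Let $S$ be a smooth projective surface, $E\subset S$ a reduced curve with singular set $\Sigma$, and $\wt\Sigma$ the preimage of $\Sigma$ in the normalization $\wt E$. Then $H^\bullet(S,E;\C)$, with its Hodge filtration, is computed by the total complex of
$$\mathscr A^\bullet(S)\to\mathscr A^\bullet(\wt E)\oplus\C^\Sigma\to\C^{\wt\Sigma},$$
where $\mathscr A^\bullet$ denotes $C^\infty$ forms and each term is filtered by type \cite[8.1, 8.3]{deligne}. Suppose that $\theta$ is a closed $2$-form on $S$ without $(0,2)$-part, and that $\eta_E$ is a $(1,0)$-form on $\wt E$ with $\theta|_{\wt E}=d\eta_E$. Then the pair $(\theta,\eta_E)$ defines a class in $F^1H^2(S,E;\C)$, whose value on a relative cycle $T$ is
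\begin{equation}\label{pairing}
\int_T\theta-\int_{\pd T}\eta_E.
\end{equation}

\subsection{Regulator formula}
Put
$$R_{m,n}=\frac{B(1-\a,\b)}{lq}\cdot\F{1-\a,\b,q}{1-\a+\b,q+1}{1}.$$

\begin{thm}\label{regulator}
Every $\gamma\in H_1(Z_1,\Q)_K$ is equal to $\xi_*\pd\D_0$ for a unique $\xi\in K$, and $\rho(\gamma)$ is represented by the functional
$$\o_{m,n}\longmapsto\chi_{m,n}(\xi)R_{m,n}\qquad(1\le n\le p-1,\ m\in I_n).$$
\end{thm}

\begin{proof}
By Proposition \ref{compare} (ii) and \eqref{rho}, it suffices to show that $\langle\D_0,\wh\o_{m,n}\rangle=R_{m,n}$. Put $S=C\times C$ and $E=S\setminus\pi^{-1}(U)$. The curve $E$ consists of the horizontal and vertical fibers over the cusps and of the curve $x=v$. The latter is the union of the translates of the diagonal under $\mu_N^4$.

\smallskip
\emph{Step 1: the lifting.}
The poles of $\vphi$ lie over $x=0$ or $\infty$, and have no residues because the exponents are not integers. At each pole, expand $\vphi$ in the local parameter $x^{\pm1/N}$, integrate term by term, and multiply by a cut-off function of $|x|$ which has small support and equals $1$ near the pole. We obtain a $C^\infty$ function $g$ on $C^\circ$, with the same character as $\vphi$, such that $\vphi-dg$ extends to a closed $C^\infty$ form on $C$. Construct $h$ from $\psi$ in the same way. By Proposition \ref{basis},
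\begin{equation}\label{gh}
g=0\quad\text{or}\quad h=0.
\end{equation}
Put
$$\theta=(\vphi-dg)(x)\wedge(\psi-dh)(v),\qquad\eta=h(v)\vphi(x)-g(x)\psi(v).$$
Then $\theta$ is a closed $C^\infty$ form on $S$. By \eqref{gh}, it has no $(0,2)$-part, and
\begin{equation}\label{theta}
\theta=\vphi(x)\wedge\psi(v)+d\eta\quad\text{on }C^\circ\times C^\circ.
\end{equation}

On the diagonal, $\eta$ restricts to the $(1,0)$-form $h\vphi-g\psi$. Near a cusp where $\vphi$ and $\psi$ have exponents $e$ and $e'$, this form is either zero or meromorphic of order $N(e+e')-1$. The order is non-negative by the last row of \eqref{table}. Hence the restriction extends smoothly to the whole diagonal. The same holds on each translate of the diagonal, as $\eta$ is an eigenform. Let $\eta_E$ be this extension on the translates, and zero on the horizontal and vertical fibers. Then $\theta|_{\wt E}=d\eta_E$: on the fibers both sides vanish, and on the translates this follows from \eqref{theta}, since a $(2,0)$-form vanishes on a curve.

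So $(\theta,\eta_E)$ defines a class in $F^1H^2(S,E)=F^1H^2_c(\pi^{-1}(U))$. It has the same character as $\pi^*\o_{m,n}$, and therefore comes from the $\chi_{m,n}$-eigenspace of $F^1H^2_c(U)$. By \eqref{split} and \eqref{theta}, its image in $H^2(\pi^{-1}(U))$ is $l\,\pi^*\o_{m,n}$. By the uniqueness of the lifting, the class is $l\,\pi^*\wh\o_{m,n}$.

\smallskip
\emph{Step 2: the integral.}
Identify the interval $0\le x\le1$ with the arc $w_0,w_1\ge0$ on $C$. Let $T\subset S$ be the triangle $0\le x\le v\le1$, oriented by $dx\wedge dv$. Its boundary lies in $E$ and runs along the diagonal from $0$ to $1$. The map $\pi$ sends its interior bijectively onto $\D_0$, preserving orientations. On $0<x<1$, the form $\vphi$ has the primitive
$$\Phi(x)=x^q\sum_{k\ge0}\frac{(\b)_k}{k!}\,\frac{x^k}{q+k}.$$
The function $\Phi-g$ tends to $0$ as $x\to0$. Indeed, near $0$ we have $g=0$ if $q>0$, and $g=\Phi$ if $q<0$. Integrating first over $x$, we obtain from \eqref{pairing} and \eqref{gh}
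\begin{align*}
l\,\langle\D_0,\wh\o_{m,n}\rangle
&=\int_0^1(\Phi-g)(\psi-dh)-\int_0^1(h\vphi-g\psi)\\
&=\int_0^1\Phi\psi-\int_0^1d(h\Phi).
\end{align*}
The last integral is zero, because $h\Phi$ vanishes near $1$ and is $O(x^{1-\a})$ near $0$. The coefficients of the series in $\Phi$ are $O(k^{\b-2})$, so we may integrate term by term:
$$\int_0^1\Phi\psi=\sum_{k\ge0}\frac{(\b)_k}{k!\,(q+k)}\int_0^1v^{k-\a}(1-v)^{\b-1}dv.$$
Substituting
$$B(1-\a+k,\b)=B(1-\a,\b)\frac{(1-\a)_k}{(1-\a+\b)_k},\qquad\frac1{q+k}=\frac{(q)_k}{q\,(q+1)_k},$$
we find that the sum is $lR_{m,n}$.
\end{proof}

\begin{rmk}
By Sect.~5.1, for each $z\in H^3_{\sM,Z_1}(X,\Q(2))$ there is $\xi\in K$ such that $r_\sD(z)$ is represented on $F^1H_\dR$ by $\o_{m,n}\mapsto\chi_{m,n}(\xi)R_{m,n}$. Here $\xi\ne0$ unless the class of $z$ in $H_1(Z_1)_K$ vanishes. This is the precise meaning of the abbreviated statement \cite[Theorem 1.2]{a-o}. As in \cite[Theorem 6.5]{a-o}, one takes $\mu=m/l$ with $m\in I_n$, and not its fractional part.
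\end{rmk}

\subsection{Non-vanishing}
For completeness we deduce \cite[Theorem 6.6]{a-o}, by the sign argument given there. Let $\rho_\R$ be the composite of $\rho$ with the projection to $(F^1H_\C)^*/(H_B^\vee\ot\R)$.

\begin{cor}\label{nonvanishing}
If $p<l$ and $a+b\ne p$, then $\rho_\R$ is injective. Its image therefore has dimension $(l-1)(p-1)$ over $\Q$.
\end{cor}

\begin{proof}
Fix $n$. Since $|\a-(1-\b)|\ge1/p>1/l$, we can choose $m$ with $\mu$ strictly between $\a$ and $1-\b$. Then $m\in I_n$ and $q>0$. So $R_{m,n}>0$, and $P_{m,n}$ has the sign of $1-\b-\mu$. The pair $(m',n')=(l-m,p-n)$ satisfies the same condition, with this sign reversed. Hence $R_{m,n}/P_{m,n}$ and $R_{m',n'}/P_{m',n'}$ are non-zero real numbers of opposite signs. If $\rho_\R(\pd\D_0)$ were zero, they would be complex conjugate by \eqref{lattice}. Thus the $K$-linear map $\rho_\R$ is non-zero, and its source is one-dimensional.
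\end{proof}

\end{document}
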